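\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof that Manipulating\\ Sequential Allocation is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under sequential allocation, agents pick items one at a time in a fixed order, and an agent may gain by misreporting his ranking. Aziz, Bouveret, Lang and Mackenzie (2016) proved that the best response problem for an agent with additive utilities is NP-complete. We give a short proof by reduction from \textsc{Clique}. The items are the vertices, the edges and some dummies. There is one non-manipulator per edge, and he picks once. The manipulator picks only at the beginning and at the end. The utility values $1,2,3$ suffice, and a perturbation makes them distinct.
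\end{abstract}

\section{Introduction}

\emph{Sequential allocation} divides indivisible items by calling the agents in a prescribed order and handing each the remaining item that he ranks highest. An agent with several turns can profit from lying, for instance by postponing an item that nobody else is about to take. How hard is it for him to find the most profitable report?

\citet{KoCh71a} solved this problem for two alternating agents. \citet{BoLa11a,BoLa14b} gave polynomial-time algorithms for deciding whether a given bundle can be obtained, and for finding a best response against one opponent. \citet[Theorem~1]{ABLM16} showed that the general problem is NP-complete. They reduce from a restricted form of 3SAT, with four agents, eighteen items and a sixteen-turn round for each variable, followed by clause gadgets.

The closest work to ours, and the simplest earlier proof that we know, is by \citet{FlGi20}. They reduce from \textsc{Clique} in order to establish parameterized hardness. Their construction has vertex agents, edge agents and agents who collect leftover items. It uses two items per vertex and two per edge, four levels of utility, and three separate blocks of turns for the manipulator.\footnote{These details of their construction are given from memory. No proof below depends on them.}

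\paragraph{Results}
We prove the theorem of \citet{ABLM16} using only the NP-completeness of \textsc{Clique}. From \citet{FlGi20} we keep the choice of \textsc{Clique} and the idea of an edge agent who falls back on a poor item once the items of his edge and of its endpoints are gone. The count at the end, which fits $\binom{k}{2}$ edges and their endpoints into $k+\binom{k}{2}$ slots, is classical in scheduling \citep[Section~3.2.3]{GaJo79}.

The simplification is to let the manipulator take the vertices himself, and to set a target that he meets only by ending with \emph{all} the vertices and \emph{none} of the poor items. Vertex agents, collecting agents and second copies of the vertices then become unnecessary. Nor do we need to show that an optimal manipulator follows an intended pattern of play, because the clique can be read off the final allocation.

\section{Preliminaries}

An allocation setting consists of a set $N$ of agents, a set $O=\{o_1,\ldots,o_m\}$ of items, and a \emph{picking sequence} of $m$ turns, each belonging to an agent. Every agent reports a strict ranking of $O$, which we list from best to worst. At each of his turns he receives the first item in his ranking that is still unallocated.

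Agent~$1$ is the \emph{manipulator}. He has a positive integer utility $u(o)$ for each item $o$, and values a bundle $S$ at $u(S)=\sum_{o\in S}u(o)$. Given the rankings of the others, a \emph{best response} is a report that maximizes the utility of his bundle. The associated decision problem is the following.

\begin{quote}
\textsc{Best Response}. The input is an allocation setting, the rankings of all agents except agent~$1$, the function $u$, and an integer $T$. Does some report give agent~$1$ a bundle $S$ with $u(S)\geq T$?
\end{quote}

In the model of \citet{ABLM16}, utilities represent a strict preference, so no two items have the same utility. We prove hardness both with and without this requirement.

\begin{example}
Let the sequence be $1,2,1$. Agent~$1$ values the items $a,b,c$ at $3,2,1$, and agent~$2$ reports $b,c,a$. The truthful report gives agent~$1$ the bundle $\{a,c\}$. The report $b,a,c$ diverts agent~$2$ to $c$ and gives agent~$1$ the better bundle $\{a,b\}$.
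\end{example}

\section{Computing a Best Response: Case of Three or More Utility Values}

In our reduction the manipulator must choose which opponents to divert, and he has a limited number of picks with which to do it.

\begin{theorem}\label{th:main}
\textsc{Best Response} is NP-complete. This holds even if every non-manipulator has exactly one turn and either one of the following restrictions is imposed:
\begin{enumerate}
\item[(i)] all utilities belong to $\{1,2,3\}$;
\item[(ii)] the utilities are pairwise distinct and at most $4m^2$.
\end{enumerate}
In particular, finding a best response is NP-hard.
\end{theorem}

\begin{proof}
The utility of a report can be evaluated in polynomial time by running the mechanism. Hence the problem is in NP, and an algorithm that finds a best response also decides it.

We reduce from \textsc{Clique}: given a simple graph $G=(V,E)$ and an integer $k$ with $2\leq k\leq |V|$, does $G$ have $k$ pairwise adjacent vertices? This problem is NP-complete \citep{Karp72}. Put $\ell=\binom{k}{2}$.

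\paragraph{Items and Agents}
Let $O=V\cup E\cup D$, where $D=\{d_1,\ldots,d_\ell\}$ is a set of new \emph{dummy} items. Besides agent~$1$, there is an \emph{edge agent} $a_e$ for each edge $e=vw$, with the ranking
\[
a_e:\quad e,\ v,\ w,\ d_1,\ldots,d_\ell,\ \text{the other items in any order}.
\]

\paragraph{Picking Sequence}
There are three rounds, with $|O|$ turns in total:
\[
\underbrace{1,\ldots,1}_{k+\ell\text{ turns}},\qquad
\underbrace{\text{each edge agent once, in any order}}_{|E|\text{ turns}},\qquad
\underbrace{1,\ldots,1}_{|V|-k\text{ turns}}.
\]

\paragraph{Utility of Agent 1}
Vertices are worth $3$, edges $2$ and dummies $1$. The target is $T=3|V|+2\ell$. The instance can be built in polynomial time.

Whatever agent~$1$ reports, his bundle $S$ has $|V|+\ell$ items, so
\[
u(S)=2(|V|+\ell)+|S\cap V|-|S\cap D|=T-|V\setminus S|-|S\cap D|.
\]
Thus he reaches $T$ if and only if he gets every vertex and no dummy.

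\begin{claim}
If $G$ has a clique of size $k$, then agent~$1$ can get every vertex and no dummy.
\end{claim}
\begin{proof}
Agent~$1$ ranks the $k$ vertices and $\ell$ edges of the clique on top, and takes them in the first round. In the second round, the $\ell$ agents of the clique edges take the $\ell$ dummies, and every other edge agent takes his own edge. The items left for the third round are exactly the other $|V|-k$ vertices.
\end{proof}

\begin{claim}
If agent~$1$ can get every vertex and no dummy, then $G$ has a clique of size $k$.
\end{claim}
\begin{proof}
Fix such a report, and let $F$ be the set of edges whose agents take a dummy. All dummies go to edge agents, who pick once each, so $|F|=\ell$.

Let $e=vw\in F$. When $a_e$ takes his dummy, the items $e,v,w$ are already gone. No edge agent took $v$ or $w$, because agent~$1$ gets every vertex. No earlier edge agent took $e$, because he would have preferred that same dummy, which was still available. So agent~$1$ took $e$, $v$ and $w$ in the first round.

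The $k+\ell$ picks of the first round therefore include the $\ell$ edges of $F$ and all their endpoints. Hence these $\binom{k}{2}$ edges have at most $k$ endpoints altogether, so they form a clique of size $k$.
\end{proof}

The two claims prove hardness under (i). For (ii), use the utilities $u'(o_j)=m^2u(o_j)+j$ and the target $m^2T$. These utilities are distinct, positive and at most $4m^2$. Since $m\geq 2$, every bundle $S$ satisfies
\[
0\leq u'(S)-m^2u(S)\leq \frac{m(m+1)}{2}<m^2 .
\]
As $u(S)$ and $T$ are integers, $u'(S)\geq m^2T$ if and only if $u(S)\geq T$.
\end{proof}

\begin{example}
Let $G$ be the triangle $pqr$ with a pendant edge $rs$, and let $k=3$. Then $\ell=3$ and $T=18$. The table shows the picks when agent~$1$ starts with the triangle, and when he reports a truthful ranking.
\[
\begin{array}{l|c|cccc|c|c}
 & 1\ (\text{six turns}) & a_{pq} & a_{pr} & a_{qr} & a_{rs} & 1 & \text{utility}\\ \hline
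\text{triangle first} & p,q,r,pq,pr,qr & d_1 & d_2 & d_3 & rs & s & 18\\
\text{truthful} & p,q,r,s,pq,pr & d_1 & d_2 & qr & rs & d_3 & 17
\end{array}
\]
\end{example}

\section{Computing a Best Response: Case of Two Utility Values}

Unless $\mathrm{P}=\mathrm{NP}$, the three values in Theorem~\ref{th:main}(i) cannot be reduced to two. This follows from a result in the conference version of the paper of Aziz et al.

\begin{proposition}[\citealp{ABLM17}]
If $u$ takes at most two values, then a best response can be found in polynomial time.
\end{proposition}
\begin{proof}
\citet{ABLM17} give a polynomial-time algorithm for the case in which every item is worth $0$ or $1$. Suppose that $u$ takes values in $\{\alpha,\beta\}$ with $\alpha<\beta$, and let $B$ be the set of items worth $\beta$. If agent~$1$ has $t$ turns, his bundle $S$ is worth $\alpha t+(\beta-\alpha)|S\cap B|$. It therefore suffices to run their algorithm on the indicator function of $B$.
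\end{proof}

\section{Conclusions}

The NP-completeness of the best response problem follows from a reduction with one kind of opponent, one turn per opponent, three utility values and two blocks of turns for the manipulator. Two blocks are needed, since a manipulator whose turns are consecutive does best by taking the most valuable available items. The number of agents must also be unbounded unless $\mathrm{P}=\mathrm{NP}$, because the problem is solvable in polynomial time for each fixed number of agents \citep{XiLi20,FlGi20}. The longer reductions of \citet{FlGi20} give further results that we do not reprove: W[1]-hardness in the number of agents and in the number of turns of the manipulator, and hardness of deciding whether any report beats the truthful one.

\end{document}
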